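\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{Cobordism, finite quotients, and a Gauss sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes and Ng showed that, among smooth closed aspherical manifolds with good fundamental group, the profinite completion of that group determines the unoriented cobordism class, the existence of spin and spin$^\CC$ structures, and the signature modulo $8$. We give a short proof using the ordinary cohomology of finite groups and one Gauss sum. The proof also specifies the orientations for which the signatures are congruent.
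\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

How much of the topology of an aspherical manifold is visible in the finite quotients of its fundamental group? In dimension $3$, Wilton--Zalesskii \cite{WZ} showed that these quotients detect the geometry, and Liu \cite{Liu} showed that they determine a finite volume hyperbolic manifold up to finite ambiguity. On the other hand, Funar \cite{Funar} found torus bundles that they cannot tell apart. Reid \cite{Reid} surveys the area.

Write $\widehat G$ for the profinite completion of a group $G$. Following Serre, $G$ is called \emph{good} if, for each finite $G$-module $A$, restriction from the continuous cohomology $\mathbf H^\ast(\widehat G;A)$ to $H^\ast(G;A)$ is bijective. Our purpose is to give a short proof of the following theorem of Hughes and Ng \cite[Theorem~A]{HN}, which holds in all dimensions.

\begin{thmx}[Hughes--Ng]\label{thmx:A}
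Suppose that $M$ and $N$ are smooth closed connected aspherical manifolds whose fundamental groups are good and have isomorphic profinite completions. Then
\begin{enumerate}
\item $M$ and $N$ have the same dimension and unoriented cobordism class;
\item either both are spin or neither is;
\item either both are spin$^\CC$ or neither is;
\item either both are orientable or neither is, and for each orientation of $M$ there is an orientation of $N$ with $\sigma(M)\equiv\sigma(N)\pmod 8$.
\end{enumerate}
\end{thmx}

\begin{remark}
The orientations in (4) are left implicit in \cite{HN}. They do have to be matched: for arbitrary orientations the congruence holds only up to sign, even when $M=N$ (Example~\ref{ex:sign}). We shall see that an isomorphism of the completions determines a matching.
\end{remark}

As in \cite{HN}, we deduce (1) and (2) from the theorems of Wu and Thom, once the Steenrod squares are known to correspond. The simplification lies in the three technical steps of that paper.

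First, Hughes and Ng obtain Steenrod squares on profinite cohomology from Epstein's construction \cite{Epstein}, and follow that construction to compare them with the discrete ones. We instead map $M$ and $N$ to the classifying spaces $BQ$ of their common finite quotients. Every class with coefficients in $\Z/m$ is pulled back from some $BQ$, so all cohomology operations correspond, simply because they are natural. Viewing a profinite group as the system of spaces $BQ$ is an old idea; see Artin--Mazur \cite{AM} and Sullivan \cite{Sullivan}.

Second, for (3) and (4) they prove comparison theorems for cohomology with coefficients in $\widehat\Z$ and $\Z_p$. We need only the standard observation that a class modulo $m$ lifts to $\Z$ as soon as it lifts modulo every multiple of $m$.

Third, for (4) they compare the intersection forms at every prime and apply the oddity formula. We work modulo $4$, where the only units are $\pm1$, and read off the signature from a Gauss sum formula of Brown \cite{Brown}. We include a proof of this formula, so no arithmetic theory of quadratic forms is needed. The closest antecedent of this step is Morita's theorem \cite{Morita} that the Pontryagin square determines the signature modulo $8$; see also Taylor \cite{Taylor}. By summing over integral classes only, we avoid both that theorem and the Pontryagin square.

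\subsection*{Structure of the paper}
Section~\ref{sec:prelims} states the classical facts we quote and proves the lifting lemma and Brown's formula. Section~\ref{sec:operations} compares the cohomology of $M$ and $N$, and Section~\ref{sec:detect} deduces Theorem~\ref{thmx:A}. Section~\ref{sec:example}, which is not used in the proof, explains why the orientations matter.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
All coefficients are untwisted, and isomorphisms of profinite groups are continuous. A class in $H^j(X;\Z/m)$ is \emph{integral} if it is the reduction of a class in $H^j(X;\Z)$. For a closed oriented $4k$-manifold $X$, the \emph{signature} $\sigma(X)$ is that of the unimodular form $\langle x\smile y,[X]\rangle$ on $H^{2k}(X;\Z)/\text{torsion}$. In other dimensions $\sigma(X)=0$. We abbreviate $e(t)=\exp(2\pi i t)$.

\subsection{Characteristic classes}\label{sec:classical}
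Let $X$ be a smooth closed connected $n$-manifold. By Poincar\'e duality there is a unique $v_j(X)\in H^j(X;\Z/2)$, the $j$th \emph{Wu class}, such that
\begin{equation}\label{eq:Wu}
v_j(X)\smile x=\Sq^j x\qquad\text{for all }x\in H^{n-j}(X;\Z/2).
\end{equation}
We quote three classical facts about the Stiefel--Whitney classes $w_k(X)$.
\begin{itemize}
\item (Wu \cite[Theorem~11.14]{MS}) One has $w_k(X)=\sum_{j=0}^k\Sq^{k-j}v_j(X)$.
\item (Thom \cite{Thom}) Smooth closed $n$-manifolds with the same Stiefel--Whitney numbers are unoriented cobordant.
\item (\cite[Chapter~II and Appendix~D]{LM}) $X$ is orientable exactly when $w_1(X)=0$. An orientable $X$ is spin exactly when $w_2(X)=0$, and spin$^\CC$ exactly when $w_2(X)$ is integral.
\end{itemize}

\subsection{Integral classes}
Integrality can be tested with finite coefficients.

\begin{lemma}\label{lem:lift}
Let $X$ be a closed smooth manifold. A class $x\in H^j(X;\Z/m)$ is integral if and only if it lifts to $H^j(X;\Z/md)$ for every $d\geq1$.
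\end{lemma}
\begin{proof}
An integral class clearly has such lifts. Conversely, choose $d\geq 1$ annihilating the torsion of the finitely generated group $H^{j+1}(X;\Z)$, and let $y\in H^j(X;\Z/md)$ lift $x$. Let $\beta_m$ be the Bockstein of $0\to\Z\xrightarrow{m}\Z\to\Z/m\to0$. The sequence for $md$ maps to the one for $m$ by multiplication by $d$ on the left, the identity in the middle, and reduction on the right. Hence $\beta_m(x)=d\,\beta_{md}(y)$. This vanishes because $\beta_{md}(y)$ is torsion, so $x$ is integral.
\end{proof}

\subsection{Quadratic forms}
The next formula is due to Brown \cite{Brown}, and is closely related to formulae of van der Blij and Milgram; see \cite{Taylor}. Evaluating Gauss sums by Poisson summation goes back to Dirichlet, and the argument below is modelled on Weil's \cite{Weil}.

\begin{lemma}[Brown]\label{lem:Gauss}
Let $x\cdot y$ be a unimodular symmetric bilinear form of signature $\sigma$ on $L=\Z^r$. Then
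\[\sum_{a\in L/2L} i^{\,a\cdot a}=2^{r/2}e(\sigma/8).\]
\end{lemma}
\begin{proof}
The summands are well defined since $(a+2y)\cdot(a+2y)\equiv a\cdot a\pmod 4$. Extend the form to $\RR^r$ and use it to define the Fourier transform, $\widehat\psi(\xi)=\int\psi(v)e(-v\cdot\xi)\,dv$. By unimodularity, Poisson summation reads $\sum_L\psi=\sum_L\widehat\psi$ for Schwartz functions $\psi$.

Put $F(v)=e(v\cdot v/4)$. A real change of basis, necessarily of determinant $\pm1$, makes the form diagonal with $p$ entries $1$ and $q$ entries $-1$. By Fresnel's integral, the tempered distribution $e(\pm t^2/4)$ on $\RR$ has Fourier transform $(1\pm i)e(\mp s^2)$ \cite[Theorem~7.6.1]{Hormander}. Therefore
\[\widehat F(\xi)=\gamma\, e(-\xi\cdot\xi),\qquad\text{where }\gamma=(1+i)^p(1-i)^q=2^{r/2}e(\sigma/8).\]

Choose a smooth compactly supported $\varphi$ with $\varphi(0)=1$ that vanishes on $L\setminus\{0\}$. We sum $F\ast\varphi$ over $L$ in two ways. Its transform $\widehat F\widehat\varphi$ is a Schwartz function and equals $\gamma\widehat\varphi$ on $L$. So $F\ast\varphi$ is a Schwartz function, and
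\[\sum_L F\ast\varphi=\gamma\sum_L\widehat\varphi=\gamma\sum_L\varphi=\gamma.\]
On the other hand, $F(a+2y-v)=F(a-v)e(-v\cdot y)$ for $a,y\in L$. Thus $(F\ast\varphi)(a+2y)=\widehat{\psi_a}(y)$, where $\psi_a(v)=F(a-v)\varphi(v)$, and
\[\sum_{a+2L}F\ast\varphi=\sum_L\widehat{\psi_a}=\sum_L\psi_a=F(a)=i^{\,a\cdot a}.\]
Adding over the cosets of $2L$ gives the result.
\end{proof}

\begin{remark}
A reader willing to quote that odd indefinite unimodular forms are diagonalisable over $\Z$ \cite[Chapter~V]{SerreArith} can skip the analysis. Both sides of the formula are multiplicative under orthogonal sums, both equal $1\pm i$ on $\langle\pm1\rangle$, and $L\oplus\langle1\rangle\oplus\langle-1\rangle$ is diagonalisable. This is essentially Brown's argument.
\end{remark}

\section{Cohomology operations via finite quotients}\label{sec:operations}

In this section and the next, $M$ and $N$ are as in Theorem~\ref{thmx:A}. Fix an isomorphism between the profinite completions of $\pi_1M$ and $\pi_1N$, and use it to identify both with one profinite group $\Pi$.

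\begin{prop}\label{prop:theta}
There are graded ring isomorphisms
\[\theta\colon H^\ast(N;\Z/m)\to H^\ast(M;\Z/m),\qquad m\geq2,\]
which commute with Steenrod squares and with reduction of coefficients. Moreover, $x$ is integral if and only if $\theta x$ is integral.
\end{prop}
\begin{proof}
Let $Q$ range over the quotients of $\Pi$ by open normal subgroups. The homomorphisms $\pi_1M\to Q\leftarrow\pi_1N$ are induced by maps
\[M\xrightarrow{\ f_Q\ }BQ\xleftarrow{\ g_Q\ }N.\]
We have $\mathbf H^\ast(\Pi;\Z/m)=\varinjlim_Q H^\ast(BQ;\Z/m)$ \cite[I.2.2]{SerreGal}. Since $M$ and $N$ are aspherical, goodness says that the ring homomorphisms
\[H^\ast(M;\Z/m)\longleftarrow\varinjlim_Q H^\ast(BQ;\Z/m)\longrightarrow H^\ast(N;\Z/m)\]
given by the $f_Q^\ast$ and the $g_Q^\ast$ are bijective. So every class on $N$ has the form $x=g_Q^\ast a$, and $\theta(g_Q^\ast a)=f_Q^\ast a$ defines a graded ring isomorphism.

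Let $\Phi\colon H^j(-;\Z/m)\to H^{j'}(-;\Z/m')$ be any operation that is natural for maps of spaces, such as a Steenrod square or a reduction of coefficients. Then
\[\theta(\Phi x)=\theta(g_Q^\ast\Phi a)=f_Q^\ast\Phi a=\Phi(\theta x).\]
In particular, $x$ lifts modulo $md$ if and only if $\theta x$ does. The last assertion now follows from Lemma~\ref{lem:lift}.
\end{proof}

\section{Detection of the invariants}\label{sec:detect}

\subsection{Stiefel--Whitney classes}

\begin{thm}\label{thm:SW}
The manifolds $M$ and $N$ have the same dimension $n$, and $\theta w_k(N)=w_k(M)$ for all $k$.
\end{thm}
\begin{proof}
The dimension is the highest degree in which the mod $2$ cohomology is nonzero, so the dimensions agree. Applying $\theta$ to \eqref{eq:Wu} gives $\theta v_j(N)\smile\theta x=\Sq^j\theta x$ for all $x\in H^{n-j}(N;\Z/2)$. As $\theta$ is onto, $\theta v_j(N)=v_j(M)$. Now apply Wu's formula.
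\end{proof}

\subsection{Cobordism and spin structures}

\begin{corollary}\label{cor:structures}
The manifolds $M$ and $N$ are unoriented cobordant. If one of them is orientable, spin, or spin$^\CC$, then so is the other.
\end{corollary}
\begin{proof}
A Stiefel--Whitney number of a closed connected $n$-manifold is zero exactly when the corresponding degree $n$ monomial in the $w_k$ is zero. The ring isomorphism $\theta$ matches these monomials, so Thom's theorem applies. By Theorem~\ref{thm:SW} and Proposition~\ref{prop:theta}, each of the conditions ``$w_1=0$'', ``$w_2=0$'' and ``$w_2$ is integral'' holds for $M$ if and only if it holds for $N$. The criteria in Section~\ref{sec:classical} give the second statement.
\end{proof}

\subsection{The signature}
Suppose that $M$ is oriented, so that $N$ is orientable. Evaluation on fundamental classes identifies $H^n(M;\Z/4)$ and $H^n(N;\Z/4)$ with $\Z/4$, whose only automorphisms are $\pm1$. Hence exactly one orientation of $N$ satisfies
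\begin{equation}\label{eq:orient}
\langle\theta z,[M]\rangle=\langle z,[N]\rangle\qquad\text{for all }z\in H^n(N;\Z/4).
\end{equation}

\begin{thm}\label{thm:signature}
For this orientation of $N$ we have $\sigma(M)\equiv\sigma(N)\pmod8$.
\end{thm}
\begin{proof}
We may assume $n=4k$. For $X=M,N$, let $I_X\leqslant H^{2k}(X;\Z/4)$ be the finite group of integral classes, and consider the average
\[S(X)=\frac1{|I_X|}\sum_{x\in I_X}i^{\langle x\smile x,[X]\rangle}.\]
The ring isomorphism $\theta$ carries $I_N$ onto $I_M$, so \eqref{eq:orient} gives $S(M)=S(N)$.

Let $L=H^{2k}(X;\Z)/\text{torsion}$, and let $r$ be its rank. The finite group $H^{2k}(X;\Z)\otimes\Z/4$ surjects onto both $I_X$ and $L/2L$, and the function $y\mapsto i^{\langle y\smile y,[X]\rangle}$ on it factors through both surjections. Pulling a function back along a surjective homomorphism of finite groups does not change its average. So Lemma~\ref{lem:Gauss} gives
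\[S(X)=2^{-r}\sum_{a\in L/2L}i^{\,a\cdot a}=2^{-r/2}e(\sigma(X)/8).\]
Comparing the arguments of the equal nonzero complex numbers $S(M)$ and $S(N)$ finishes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thmx:A}]
Theorem~\ref{thm:SW} and Corollary~\ref{cor:structures} give (1), (2), (3) and the statement about orientability. Theorem~\ref{thm:signature} gives the rest of (4).
\end{proof}

\section{An example concerning orientations}\label{sec:example}

The congruence in Theorem~\ref{thmx:A}(4) cannot hold for all choices of orientation.

\begin{example}\label{ex:sign}
Let $M$ be a Charney--Davis strict hyperbolisation \cite{CD} of a smooth triangulation of $\CC\mathbf P^2$. It is a closed orientable aspherical PL $4$-manifold, hence smoothable, and it is cobordant to $\CC\mathbf P^2$. So $\chi(M)$ is odd, and on passing to a component we may assume that $M$ is connected. Lafont--Ruffoni \cite[Theorem~1.2]{LR} showed that the hyperbolisation can be chosen so that $\pi_1M$ is virtually compact special, and such groups are good \cite{Schreve}.

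Orient $M$, and let $N$ be the same manifold with the opposite orientation. The pair satisfies the hypotheses of Theorem~\ref{thmx:A}. However, $\sigma(M)\equiv\chi(M)\pmod 2$ is odd, so $\sigma(N)=-\sigma(M)\not\equiv\sigma(M)\pmod 8$.
\end{example}

\end{document}
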